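# Infinite cosmic strings persist as the spectral index approaches −3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strings formed at the vortices of a complex Gaussian lattice field with power spectrum $P(k)\propto k^n$. Simulations have left open whether infinite strings disappear at some index $n_c$ between $-3$ and $-2.2$. We decide this question when rare, unbiased reconnections are allowed: a fraction $\delta$ of the junctions between segments is rejoined at random within cubes of side $\ell$. For any $\delta>0$ and any sufficiently large $\ell$, chosen independently of $n$, we prove that infinite strings exist for all $-3<n\le0$. Their share of the total length is bounded below uniformly in $n$, although the string density vanishes as $n\to-3$. The case $\delta=0$ remains open.

## I. Introduction

A phase transition that breaks a $U(1)$ symmetry leaves behind line defects, which are cosmic strings in the early universe and vortices in the laboratory [1]. Closed loops can shrink and radiate away, so the fate of a network depends on whether it contains infinite strings at formation.

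Vachaspati and Vilenkin [2] found numerically that uncorrelated phases put a fraction $f_\infty\approx0.8$ of the length into infinite strings. Borrill [3] questioned how much of this is due to the lattice. Inflation suggests correlated fields with $P(k)\propto k^n$ and $n$ near $-3$ [4]. For power-law spectra, Robinson and Yates [5] proposed that $f_\infty$ vanishes below $n_c=-2$. Scherrer and Vilenkin [6] included modes longer than the simulation box and obtained $-3\le n_c<-2.2$, with $f_\infty$ dropping steeply below $n=-2$. They also gave a heuristic argument for $n_c=-3$.

Later work has described the transition produced by a uniform bias [7,8], but little has been proved. Sheffield and Yadin [9] obtained long vortex lines in a model with independent phases and left infinite ones open. Unbounded zero surfaces are known for a class of weakly correlated real fields [10]. Infinite cycles were recently established for the three-dimensional interchange process [11], which has a homogeneous background.

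Here we keep the field and the string segments of Ref. [6] and add an arbitrarily small rate of random reconnection over a fixed range. For this model we prove that $n_c=-3$, and that $f_\infty$ does not even tend to zero as $n\to-3$. Section II contains the theorem and its proof, and Section III discusses its scope.

## II. Analytic results

Let $\phi$ be a complex field on $\mathbb Z^3$. Its real and imaginary parts are independent centered Gaussian fields with spectrum $|k|^n$ on the Brillouin zone, where $-3<n\le0$. The phase follows the shorter arc along each edge, and an oriented segment pierces each plaquette with nonzero winding. In each unit cube, incoming and outgoing segments are paired at random. We call such a pair a *junction*.

Divide space into *cells* of side $\ell$ and mark each junction independently with probability $\delta$. In each cell, permute the outgoing ends of the marked junctions uniformly at random. This can split strings as well as join them. For $\delta=0$ or $\ell=1$ it gives the usual model. Let $f_\infty$ be the density of segments on infinite strings divided by the density of all segments.

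**Theorem.** *For every $\delta\in(0,1]$ there is an $\ell_0$ such that, for every integer $\ell\ge\ell_0$,*
$$\inf_{-3<n\le0}f_\infty(n)>0 .$$
*In particular, infinite strings exist almost surely for every such $n$.*

Strings are found where the long-wavelength part of $\phi$ is small. We will show that this sparse region contains a network whose electrical conductance grows with scale, and then that strings escape along it.

Put $a=n+3$. Constants $c,C$ never depend on $a$.

The variance of $\phi(0)$ is of order $1/a$, while increments across a plaquette have bounded variance. A plaquette at the origin can be pierced only if $|\phi(0)|$ is at most the largest increment. For small $a$, write each increment as $\lambda\phi(0)+Y$, with $|\lambda|\le1/2$ and $Y$ independent of $\phi(0)$. Piercing then requires $|\phi(0)|\le2\max|Y|$, so
$$\Pr(\text{a given plaquette is pierced})\le Ca. \tag{1}$$

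### A. Separation of scales

Take a smooth radial $q\ge0$ supported in $|x|<1/2$, with $\int q^2=1$. With $W$ a complex white noise, define
$$\Phi^a_{s,t}(x)=\int_s^t\!\!\int e^{-(3+a)u/2}\,q\big(e^{-u}(x-y)\big)\,W(d^3y,du).$$
Each component has variance $\int_s^te^{-au}du$ and spectrum $\int_s^te^{(3-a)u}\hat q(e^uk)^2du$. Regions more than $e^t$ apart are independent.

For $a<3$, the integral over all $u$ is $\sigma^{-2}|k|^n$, with $\sigma^2$ of order $3-a$. After multiplication by $\sigma^2$, the part $u<s_0$ lies between two positive constants on the Brillouin zone, the lower one independent of $s_0\ge0$. The aliased spectrum from $u>s_0$ is uniformly small for large $s_0$. Hence, for a fixed $s_0$,
$$\phi=\xi+\zeta+\sigma\Phi^a_{s_0,\infty}. \tag{2}$$
The three terms are independent, $\xi$ is independent from site to site with a fixed variance, and $\zeta$ has a uniformly bounded spectrum. For $a=3$ take $\sigma=0$.

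Write $H_{s,t}=\Phi^0_{s,t}$, viewed as a vector in $\mathbb R^2$, and let $h_{s,t}$ be one component. Dilating space by $e^u$ shifts $s$ and $t$ by $u$. Gaussian concentration and a union bound give two standard estimates.

For large $J$, outside probability $e^{-J^{1.1}}$, for all $|x|\le e^{2J}$ and $-J\le s\le t\le2J$,
$$|\nabla H_{s,t}|\le e^{-s}J^{0.6},\qquad |H_{s,t}|\le J^{0.6}\ \text{ if } t-s\le\ln J. \tag{3}$$
For large $\Delta$, outside probability $e^{-20\Delta}$,
$$|H_{s,t}(x)|\le C\Delta\quad\text{for } t-\Delta\le s\le t,\ |x|\le e^{t+\Delta}. \tag{4}$$
Both remain valid if the integrand is multiplied by a function of $u$ bounded by one.

### B. Two properties of the scale-invariant field

Let $M$ be a large odd integer and $H=H_{0,\ln M}$. Let $B,B'$ be cubes of side $M$ sharing a face.

The first lemma lets shorter modes cancel part of a large background. The closest earlier result is that of Ding, Gwynne and Zhuang [12], who found paths of atypically high field in sufficiently high dimension. Multiscale comparisons of crossings with point-to-point connections appear in Ref. [13].

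**Lemma 1.** *There are $\gamma,\alpha,c>0$ and points $x_B(\nu)\in B$, determined by the unit vector $\nu$ and the fields $H_{s,t}$ in $B$ with $0\le s\le t\le\ln M$, for which the following holds with probability at least $1-M^{-c}$. Whenever $|\nu-\nu'|\le\alpha$, the points $x_B(\nu)$ and $x_{B'}(\nu')$ are joined by a path on which $\nu\cdot H\ge\gamma\ln M$. The path stays within $60M$ of the center of the common face.*

*Proof. Step 1: a growth rate exists.* Let $X_t$ be the supremum of $\min_\pi h_{0,t}$ over paths $\pi$ of diameter at least $e^t$ in the ball $|x|\le2e^t$. Put $\mu_t=EX_t$. Concentration gives $\Pr(|X_t-\mu_t|>v)\le2e^{-v^2/2t}$.

Outside probability $e^{-J}$, the following holds in $|x|\le e^{2J}$ for all integers $0\le s<t\le J$:
$$\text{every path of diameter}\ge J^{0.2}e^t\text{ has a point where }h_{s,t}\le\mu_{t-s}+J^{0.96}. \tag{5}$$
Indeed, a violating path passes within $e^t$ of $\lceil J^{0.1}\rceil$ points of $e^t\mathbb Z^3$ that are more than $5e^t$ apart and within $CJ^{0.1}e^t$ of one another. At each, an independent copy of $X_{t-s}$ exceeds its mean by $J^{0.96}$. There are at most $e^{CJ}$ choices, each of probability at most $e^{-J^{1.02}/3}$.

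Let $J=s+t$ with $1/2\le s/t\le2$. On a path allowed in $X_J$, take the point minimizing $h_{s,J}$, and apply (5) to $h_{0,s}$ nearby. With (3) this gives $\mu_{s+t}\le\mu_s+\mu_t+3J^{0.96}$. By the de Bruijn–Erdős theorem [14], this near-subadditivity implies that $\mu_t/t$ has a limit $\gamma_*$. Equation (3) lets us round scale indices at a cost $o(J)$.

Define
$$\tau_t(x)=\min_{0\le s\le t}\,[h_{s,t}(x)+\gamma_*s]\le\gamma_*t .$$
By (5) and (3), a path of diameter at least $e^t$ with $h_{0,t}\ge\gamma_*t-o(J)$ has $h_{s,t}\ge\gamma_*(t-s)-o(J)$ at every point, for every $s$. So for $t\le J$, with probability tending to one, some path allowed in $X_t$ satisfies
$$\tau_t\ge\gamma_*t-o(J). \tag{6}$$

*Step 2: the rate is positive.* Rescale to $h_{-J,0}$ on $[-1,1]^3$. We construct a slab $|F|\le1$ adapted to the field, starting from $F=2x_3$.

Round $r=1,\dots,r_1$ uses the grid of cubes $Q$ of side $\lambda_r=A^{-r}$, where $A=2\cdot4^{27}$ and $r_1=\lfloor J/(2\ln A)\rfloor$. Split these cubes into 27 classes, within each of which the concentric cubes $3Q$ have disjoint interiors. Take smooth cutoffs $\chi_Q$, equal to 1 on $Q$ and supported in $2Q$, and $\tilde\chi_Q$, equal to 1 on $2Q$ and supported in $3Q$.

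Treat the classes in turn. Let $\bar F$ be a mollification, accurate to $1/8$, of $F$ truncated to $[-1,1]$. For $Q$ in the class, set $\kappa_Q=\chi_Q\bar F$. Then draw independent standard normals $\omega_Q$ and update
$$F\ \longrightarrow\ 4F-2\sum_Q\operatorname{sgn}(\omega_Q)\tilde\chi_Q .$$
Where the new $|F|$ is at most 1, the old $|F|$ is at most $3/4$. At such points of $2Q$, the old $F$ also satisfies $\operatorname{sgn}(\omega_Q)F\ge1/4$. Thus, on the final slab,
$$Z(x):=\sum_Q\omega_Q\kappa_Q(x)\ge\frac18\sum_{Q\ni x}|\omega_Q| .$$
There are $8A^{3r_1}$ nested chains of cubes. Each has $\sum|\omega_Q|\le\eta r_1$ with probability at most $(e\eta)^{r_1}$. Choosing $\eta$ small gives $Z\ge cJ$ throughout the slab, with probability tending to one.

Our choice of $A$ keeps the Lipschitz constant of $F$ below $C/\lambda_r$ during round $r$. We may therefore arrange that derivatives of $\kappa_Q$ of order $p$ are at most $C_p\lambda_r^{-p}$.

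Write $\|\cdot\|_p$ for the Sobolev norm of order $p$. A combination $K_r=\sum c_Q\kappa_Q$ from round $r$ obeys $\|K_r\|_p^2\le C\lambda_r^{3-2p}\sum c_Q^2$ for $p=1,2$. For $r\le r'$, the bound $|\langle K_r,K_{r'}\rangle_{3/2}|\le\|K_r\|_2\|K_{r'}\|_1$ supplies a factor $A^{-(r'-r)/2}$. Summing over rounds,
$$\Big\|\sum c_Q\kappa_Q\Big\|_{3/2}^2\le C\sum c_Q^2. \tag{7}$$

Let $S$ and $S_J$ be the spectra of $h_{-\infty,0}$ and $h_{-J,0}$. Then $S\ge c(1+|k|)^{-3}$ and $S-S_J\le Ce^{-3J}$. Let $T$ be the Fourier multiplier $(S_J/S)^{1/2}$. By duality, (7) gives a fixed $\varepsilon_0>0$ such that
$$\operatorname{Cov}(h_{-J,0})-\varepsilon_0^2\sum_QT\kappa_Q\otimes T\kappa_Q\ge0$$
for every $\omega$. Given $\omega$, let $\tilde h$ be a centered Gaussian field with this covariance.

Then $\varepsilon_0TZ+\tilde h$ has the law of $h_{-J,0}$. To see this, compute its characteristic functional and use $E\exp\sum(i\omega_Qd_Q+d_Q^2/2)=1$, which holds when each bounded $d_Q$ is determined before $\omega_Q$ is drawn. Also $\sup|TZ-Z|\le Ce^{-3J}\|Z\|_5\to0$ in probability, since $E\|Z\|_5^2\le Ce^{5J}$.

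The Hex theorem [15] says that if three open sets cover a cube, then for some $i$ the $i$th set joins the $i$th pair of opposite faces. Apply it to
$$\{|F|<1,\ \tilde h>-1\},\qquad\{|F|<1,\ \tilde h<1\},\qquad\{F\ne0\}.$$
The last set cannot join top to bottom, where $F$ has opposite signs. Given $\omega$, the first two have the same law. So the first contains a path of diameter at least 2 with probability at least $1/2$. Hence $\Pr(X_J\ge cJ)\ge1/3$, and $\gamma_*>0$.

*Step 3: paths with prescribed ends.* Fix a small $\varepsilon$ with $1/\varepsilon$ an integer. Put $\Delta=\varepsilon J$, $w=\varepsilon^{-2}$ and $t'=t-\Delta$, where $2\Delta\le t\le J$. Constants $C$ below do not depend on $\varepsilon$.

Suppose $e^t/4\le|x-y|\le(2w+2)e^t$. We claim that, with probability at least $1-e^{-20\Delta}$, there is a *connector* for $x,y$. This is a path within $13|x-y|$ of $x$ with two properties:

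- It has $h_{0,t'}\ge\gamma_*t'-C\sqrt\varepsilon J$ throughout.
- Within $we^{t'}$ of each of $x$ and $y$, it has a subpath of diameter at least $e^{t'}$ with $\tau_{t'}\ge\gamma_*t'-C\varepsilon^{3/2}J$.

Start with a path satisfying (6). By (4), it has $h_{0,t'}\ge\gamma_*t'-C\Delta$. Apply (5) to $h_{t',t-\ln J}$ on two separated subpaths. This gives two points at least $e^t/3$ apart where $h_{t',t}\le\gamma_*\Delta+o(J)$. On the path within $J^{0.2}e^{t'}$ of these points, $\tau_{t'}\ge\gamma_*t'-o(J)$.

By the pigeonhole principle, the two points lie in some fixed pair of cubes of side $e^{t'}/J$ with probability at least $e^{-7\Delta}$. A similarity of bounded ratio takes their centers to $x,y$, and (3) absorbs the shift of scales. We obtain an event of probability at least $e^{-8\Delta}$ on which such a path runs from within $e^{t'}$ of $x$ to within $e^{t'}$ of $y$.

By Gaussian isoperimetry, with probability at least $1-e^{-20\Delta}$ the noise differs from a member of this event by a function $v$ with $\int v^2\le C\Delta$. This changes any $h_{s,t'}(x')$ by at most $\sqrt J$ times the $L^2$ norm of $v$ within distance $e^{t'}/2$ of $x'$. The first property follows.

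Near each end, the path crosses $\lfloor w/4\rfloor$ concentric shells of thickness $e^{t'}$ whose $e^{t'}/2$-neighborhoods are disjoint. One of these neighborhoods has $\int v^2\le C\Delta/w$. This gives the second property.

*Step 4: joining paths.* For $t=\Delta,2\Delta,\dots,J$, let $U_t(x)$ be the following event. For every $\lambda$, any two paths of diameter at least $e^t$ within $we^t$ of $x$, on which $\tau_t\ge\lambda$, are joined within $30we^t$ of $x$ by a path with
$$h_{0,t}\ge\lambda-C_0\sqrt\varepsilon\,(J+t).$$
We show that $U_t$ fails with probability at most $e^{-12\Delta}$ if $C_0$ is large. For $t=\Delta$ this follows from (4).

For the induction, use a grid of spacing $e^{t'}$. Suppose that (3) and (4) hold, that all relevant grid pairs have connectors, and that the grid points where $U_{t'}$ fails lie within $61we^{t'}$ of one another. By independence, the excluded probability is
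$$O\big(e^{6\Delta}e^{-20\Delta}+e^{6\Delta}e^{-24\Delta}\big)\le e^{-12\Delta}.$$

Choose grid points $x_1,x_2$ within $e^{t'}$ of the two paths, at least $e^t/4$ apart, where $U_{t'}$ holds. Put $v_i=h_{t',t}(x_i)$. Near $x_i$, the given path has
$$\gamma_*t'\ge\tau_{t'}\ge\lambda-v_i-o(J).$$
So $U_{t'}(x_i)$ joins it to the connector. On adding back $h_{t',t}$, the extra loss is at most $C\varepsilon^{3/2}J+o(J)\le C_0\sqrt\varepsilon\,\Delta$. The connector itself has $h_{0,t}\ge\gamma_*t-C\sqrt\varepsilon J$, and $\lambda\le\gamma_*t$. This proves $U_t$.

Finally, take $we^J=2M$ and a fine finite net of directions $\nu$. By (6) and concentration, outside probability $e^{-cJ}$ each cube contains a path of diameter $e^J$ with $\tau_J\ge(\gamma_*-\varepsilon)J$ for each component $\nu\cdot H$ in the net. Choose $x_B(\nu)$ on the path for the nearest net direction. By (4), changing direction by $O(\alpha)$ costs $O(\alpha J)$. By (3), the scales between $e^J$ and $M$ cost $o(J)$. For small $\varepsilon$ and $\alpha$, the events $U_J$ give the lemma with $\gamma=\gamma_*/2$. ∎

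For the second property, regard unit cubes as vertices. Join neighbors by an edge of conductance $e^{-b\cdot H}$, evaluated at the center of their common face, where $b\in\mathbb R^2$. Say that a network *conducts* $\Gamma$ if the effective conductance between any subsets of $B$ and $B'$, each containing at least a tenth of its cube, is at least $\Gamma$.

**Lemma 2.** *For each $\beta$ there is $c>0$ such that, with probability at least $1-M^{-c}$, the network in the cube of side $3M$ centered on $B$ conducts $M^{0.6}$ for all $|b|\le3\beta$.*

*Proof.* Biskup, Ding and Goswami [16] proved the following. Let $\eta$ be the discrete Gaussian free field on $\mathbb Z^2$ pinned at the origin, and give $[-L,L]^2$ the conductances $e^{\lambda(\eta_x+\eta_y)}$. For fixed $\lambda,\varepsilon>0$, the probability that the resistance between two given vertices exceeds $L^\varepsilon$ tends to zero, uniformly in the vertices.

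On a lattice plane, a component $h$ of $H$ has spectrum
$$c_1k^{-2}+O(1)+O\big(k^{-2}\min\{1,(Mk)^{-2}\}\big).$$
Build $h$ and $\eta$ from the same Fourier noise. For a suitable $c_2$, the difference $h(x)-h(0)-c_2\eta_x$ has bounded variance for $|x|\le3M$. Its maximum and $h(0)$ are both $o(\ln M)$ in probability. With (3), the resistance bound transfers to our planes.

Fix $b\neq0$. Connect $x\in B$ to $y\in B'$ through $(y_1,y_2,x_3)$, using the plane of third coordinate $x_3$ and then the plane of first coordinate $y_1$. With probability tending to one, both resistances are at most $M^{0.1}$ for 99.9% of pairs. For any potential of energy $\mathcal E$, both planes have energy at most $1000\mathcal E/M$ for 99.8% of pairs. The two given subsets account for at least 1% of pairs. Hence the network conducts $M^{0.8}$.

The logarithm of the least such conductance is $|b|$-Lipschitz in the supremum norm of $H$. Concentration therefore gives $M^{0.7}$ outside probability $M^{-c}$. A finite net of values of $b$, together with (4), finishes the proof. ∎

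In a network that conducts any $\Gamma>0$, a union of components containing a tenth of $B$ contains over nine tenths of both cubes. Taking a minimal such union shows that a single component does so. We call it the *giant component*.

### C. A conducting network where the field is small

We choose constants in the order $\Lambda,\beta,R,m,J_0,N,\ell$. Put $J_j=J_0+j$, $L_0=\ell$ and $L_{j+1}=M_jL_j$. The $M_j$ are odd integers, and the step from $j$ to $j+1$ has one of three types:

- For even $j$ it is a *repair* step, with $M_j=m$.
- For $j\equiv1\pmod4$ it is *wide*, with $M_j=e^{\Lambda J_j}+O(1)$.
- For $j\equiv3\pmod4$ it is *narrow*, with $M_j=e^{J_j}+O(1)$.

A *link* $e$ of level $j$ is a pair of adjacent blocks of side $L_j$, located at the center $x_e$ of their common face. Distances are now in the maximum norm. Let $Q_e$ be the region within $200L_j$ of $x_e$. Two links of level $j$ are *distant* if they are more than $800L_j$ apart. The *candidates* of a link $e$ of level $j+1$ are the links of level $j$ between blocks within $100L_{j+1}$ of $x_e$.

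The normalized background is $z_j=L_j^{a/2}\Phi^a_{\ln L_j,\infty}$, with variance $1/a$ per component. Write $z(e)=z_j(x_e)$. A link of level $j$ is *admissible* if
$$|z(e)|\le\rho_j:=J_j^{3/2}-\tfrac{\gamma}{10}(j\bmod4)J_j,\qquad L_j|\nabla z_j|\le J_j^{2/3}\ \text{ on }Q_e .$$

Consider one step, dropping its index from $J$ and $M$ and using units $L_j=1$. Then $z_j=\theta z_{j+1}+\Phi$, where $\theta=M^{-a/2}$ and $\Phi$ is a copy of $\Phi^a_{0,\ln M}$. Build $H$ from the same noise. A link $e$ of level $j+1$ is *regular* if, on $Q_e$,
$$|\nabla\Phi|,\,|\nabla H|\le\tfrac12J^{2/3},\qquad |H|\le Y,\qquad|\Phi-H|\le(1-\theta)Y.$$
Here $Y=J^{2/3}$ in a repair step and $Y=C\ln M$ otherwise. In narrow and wide steps we also require the event of Lemma 1 or Lemma 2, respectively. The probability of irregularity is at most $Ce^{-J^{1.1}}$ in a repair step and $e^{-2c_0J}$ otherwise, with $c_0\in(0,1)$ independent of $R$ and $m$.

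Call a piece of string between consecutive marked junctions a *strand*. An admissible link of level 0 *fails* if fewer than $N$ strands consist of a single segment through its face. Otherwise we select $N$ such strands as its *cable*.

An admissible link of higher level fails if it is irregular. It also fails if any candidate fails, in a wide or narrow step, or if $R$ mutually distant candidates fail, in a repair step. An admissible link that does not fail is *sound*.

Extend a real function $u$ on cells to all blocks recursively. In wide and repair steps, $u(B)$ is the median over the sub-blocks of $B$. In a narrow step it is the value on the sub-block containing $x_B(\nu)$, where $\nu=-z_{j+1}/|z_{j+1}|$ at the center of $B$. Let $\nabla_eu$ be the difference across $e$.

**Lemma 3.** *The constants can be chosen so that sound links of level $j$ have weights $g(e)\ge ce^{j^2/10}$, with $g\le1$ at level 0 and $c$ independent of $N,\ell$. Each sound link $e$ of positive level has a connected set $\mathcal C(e)$ of sound candidates, its children, such that for every $u$*
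$$g(e)(\nabla_eu)^2\le\sum_{f\in\mathcal C(e)}g(f)(\nabla_fu)^2. \tag{8}$$
*The values of $u$ on the blocks of $e$ lie between its extremes on $\mathcal C(e)$. In a repair step, (8) survives the removal of any set of children no two of which are distant.*

*Proof.* Set $g(e)=G_j\exp(-\beta|z(e)|^2/J_j^{3/2})$ at level $j$, with $G_0=1$. Let $e$ be sound at level $j+1$, and write $z=z(e)$, $\hat z=z/|z|$ and $b=2\beta z/J^{3/2}$. Then $|b|\le3\beta$.

Regularity gives each candidate $f$ the gradient bound required for admissibility, and
$$|z(f)|\le\max\{|z+H(x_f)|,\,2Y\}+O(J^{2/3}). \tag{9}$$
Squaring gives
$$\frac{g(f)}{G_j}\ge\frac{g(e)}{G_{j+1}}\,e^{-b\cdot H(x_f)-O(J^{2/3})}. \tag{10}$$
If $|b|<1$, (9) shows that all candidates are admissible. If $|b|\ge1$, it gives
$$|z(f)|\le|z|+\hat z\cdot H(x_f)+O(J^{2/3}). \tag{11}$$

*Narrow step.* If $|b|\ge1$, the directions assigned to the two blocks differ from $-\hat z$ by $o(1)$. Lemma 1 supplies a chain of candidates between the two chosen sub-blocks, with $\hat z\cdot H\le-\gamma J/2$. These are admissible by (11), since $\rho_{j+1}-\rho_j=0.3\gamma J+O(J^{1/2})$. Take them as children. If $|b|<1$, take all candidates.

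In either case the two chosen sub-blocks are joined by at most $CM^3$ children, each with $e^{-b\cdot H}\ge M^{-C}$. So (8) holds with $G_{j+1}=e^{-C_1J}G_j$, where $C_1$ is absolute. Now fix $\Lambda=2C_1+4$ and $\beta=50\Lambda/\gamma$.

*Wide step.* By (9) and (11), an inadmissible candidate requires $|b|\ge\beta$ and $\hat z\cdot H\ge\gamma J/11$. Its conductance $e^{-b\cdot H}$ is then at most $M^{-4}$. Deleting all such candidates reduces any effective conductance in Lemma 2 by less than 1. Take the remaining giant component as children.

In each block, the giant component contains at least four tenths of the sub-blocks on either side of the median, counting ties on both sides. Thus (8) holds with $G_{j+1}=M^{1/2}G_j$.

*Repair step.* All candidates are admissible by (9). The failed and removed candidates number at most $C(R+1)$. Each lies on at most $Cm^4$ of the $m^6$ paths that join a sub-block of one block to a sub-block of the other by changing the three coordinates in order. For $m$ large in terms of $R$, over 99% of these paths survive. With unit conductances the network therefore conducts $1/(4m)$. Take as children the giant component of sound candidates. Then (8) holds with $G_{j+1}=e^{-J/4}G_j$.

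Over four steps, $G$ gains a factor of at least $e^{J_j}$. Since $g(e)\ge G_je^{-\beta J_j^{3/2}}$, the lower bound on $g$ follows. ∎

A sound link is *rooted* if it begins an infinite sequence of sound links, each a child of the next. Children of rooted links are rooted.

**Lemma 4.** *For large $J_0$, any $N$, and $\ell\ge\ell_0(J_0,N,\delta)$, a suitable fixed link of level 0 is rooted with probability at least $a/8$.*

*Proof.* We first show that, given the noise on scales above $L_j$, any $i$ mutually distant links of level $j$ all fail with probability at most $p_j^{\,i}$, where
$$p_j=e^{-c_0J_j}\ \ (j\text{ even}),\qquad p_j=e^{-4\Lambda J_j}\ \ (j\text{ odd}). \tag{12}$$

On an admissible face of level 0, (2) reads $\phi=\xi+\zeta+\psi+O(J_0^{3/2})$, with $\psi=\sigma\Phi^a_{s_0,\ln\ell}$. Split $\psi=\psi'+\psi''$ into scales below and above $\sqrt\ell$. For large $\ell$ their variances obey $v'\le C\ln\ell$ and $v''\le2v'$. Their increments across a plaquette have bounded variance.

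Take $c\ell$ plaquettes of the face more than $\sqrt\ell$ apart, and fix $\eta>0$. By Markov's inequality there is $T=T(\eta)$ such that, with probability $1-\eta$, half of them have $|\psi''|\le T\sqrt{v'}$ at a chosen corner and increments of $\psi''$ at most $T$.

Given $\psi''$, these plaquettes are independent. At each, $\psi'$ cancels $\psi''$ at that corner to within $\min(1,\sqrt{v'})$ with probability at least $c_T/\ln\ell$. Given this, its increments are at most $CT$ with probability at least $1/2$. So for any $N'$ and large $\ell$, with probability $1-2\eta$ there are $N'$ plaquettes with $|\psi|\le CT$ at all corners. These events are independent for distant faces.

The bounded spectrum of $\zeta$ gives $E\exp(c\sum_{x\in V}|\zeta(x)|^2)\le2^{|V|}$ for every finite $V$. Hence $|\zeta|$ exceeds a large constant on half the chosen plaquettes of each of $i$ faces with probability at most $e^{-iN'}$. On each remaining plaquette, $\xi$ and the marks independently produce a one-segment strand with probability at least $c(J_0,T)\delta^2$. Taking $N'$ large gives the bound $(4\eta)^i$, which proves (12) at level 0.

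Irregularities of distant links are independent, and candidates of distant links are distant. Conditioning on the noise above $L_j$ therefore propagates the bound. It suffices that $p_{j+1}$ exceed
$$Ce^{-J^{1.1}}+(Cm^3p_j)^R\quad\text{(repair)},\qquad e^{-2c_0J}+CM^3p_j\quad\text{(otherwise)}.$$
This holds for $R>4\Lambda/c_0$ and large $J_0$.

Let $e_j$ join $[0,L_j]^3$ to its neighbor in the first direction. Suppose that for every $j$:

1. $|z_j(0)|\le J_j^{3/2}/(4\beta)$;
2. the gradient condition for admissibility holds on $Q_{e_j}$;
3. no candidate of $e_{j+1}$ fails.

Then every $e_j$ is sound, $|b|<1$ at every step, and all candidates are children. So $e_0$ is rooted.

The event $\Omega=\{|z_0(0)|\le1\}$ has probability $1-e^{-a/2}\ge a/4$. Given such a value of $z_0(0)$, the mean of $z_j(0)$ has modulus at most 1. Its variance per component is
$$\frac{1-(\ell/L_j)^a}{a}\le\ln\frac{L_j}{\ell}\le CJ_j^2 .$$
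The rescaled derivatives of $z_j$ have bounded conditional means and variances. Thus condition 1 or 2 fails at level $j$ with conditional probability at most $e^{-cJ_j}$.

Condition 1 has unconditional probability at most $aJ_j^3$, and depends only on the noise above $L_j$. By (12), the probability that it holds while condition 3 fails is at most $aJ_j^3e^{-cJ_j}$. For large $J_0$, all these losses sum to less than $a/8$. ∎

### D. Escape of the strings

Condition on everything except the permutations in the cells. The strands form a directed graph on the cells, with equal in- and out-degrees, and the pairing at each cell is uniform.

**Lemma 5.** *For large $N$, each strand in the cable of a rooted link lies on an infinite string with probability at least $1/2$.*

The two tools below and the induction on pinned sets come from Klippel [11], who adapts them from work on the Heisenberg ferromagnet cited there. The counting of separated defects follows a standard renormalization argument; see, e.g., Ref. [17].

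*Proof.* Fix a large box. A *pinned set* $D$ is a set of strands containing all those with an end outside the box. A strand is *dead* for $D$ if its string avoids $D$, and *live* otherwise.

Let $A$ be a nonempty set of strands disjoint from $D$. For $x\in A$, let $r_x$ be the probability that the next strand of $A\cup D$ after $x$ belongs to $A$.

Lemma 2.1 of Ref. [11] concerns any finite directed network of independent switches, each with two inputs and two outputs. It states that the probability that several distinct sources all exit in a given set is at most the product of their separate probabilities.

A uniform permutation of $d$ wires is such a network. Swap wire $d$ with wire $i$ with probability $1/(i+1)$, for $i=1,\dots,d-1$, and then recurse on the first $d-1$ wires. Cutting the strands of $A\cup D$ into sources and exits gives
$$\Pr(\text{all of }A\text{ is dead for }D)\le\prod_{x\in A}r_x. \tag{13}$$

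Next condition on the dead strings for $A\cup D$. Let $u(v)$ be the probability that a Markov walk from cell $v$, choosing live outgoing strands uniformly, uses a strand of $A$ before one of $D$. Set $u=0$ at cells without live strands. Writing $x^-,x^+$ for the tail and head of $x$, we have
$$r_x=E\,u(x^+). \tag{14}$$

To prove (14), let $\Pi$ be the successor matrix of an unconstrained uniform pairing of the live strands in the box. The actual pairing is this one conditioned to have no loop avoiding $A\cup D$. In each cell, minors of order at least two have mean zero, and the mean matrix has rank one. The Cauchy–Binet formula therefore gives
$$E\det(I-K\Pi)=\det(I-K\,E\Pi)$$
for every matrix $K$.

If $K$ projects onto the strands outside $A\cup D$, the random determinant is the indicator that there is no such loop. Now add $|y\rangle\langle x|$ to $K$, with $y\in A\cup D$. On either side, this multiplies the determinant by one minus the indicator, or the Markov probability, that $y$ is the next pinned strand after $x$. Taking the ratio proves (14).

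Multiply the mean-value equation for $u$ at each cell by $u$ times the live degree, and sum over cells. Since live in- and out-degrees agree,
$$\sum_{s\ \rm live}[u(s^+)-u(s^-)]^2\le2\sum_{x\in A}u(x^-)\le2|A|. \tag{15}$$

Call $A$ *sparse* if its strands belong to rooted cables and, for each $j$, at most $2^{j+1}$ of them have their links within $200L_j$ of any point. We prove, for a small fixed $\varepsilon$, that
$$\Pr(\text{all of }A\text{ is dead for }D)\le\varepsilon^{|A|}\quad\text{for all sparse }A. \tag{16}$$
We use downward induction on $D$, which has finitely many possible values. The claim is trivial if $A$ is empty or meets $D$. Otherwise we may assume (16) for the larger pinned set $A\cup D$.

Call a sound link of level 0 *damaged* if more than half its cable is dead for $A\cup D$. A higher sound link is damaged if one child is damaged, in a wide or narrow step, or if two distant children are damaged, in a repair step.

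A damaged rooted link of level $j$ then has a witness set of $d_j=2^{\lceil j/2\rceil}$ damaged rooted links of level 0. A link of level $i+1$ has at most $e^{C(i+1)}$ children, and $\sum(i+1)/d_i<\infty$. So there are at most $C^{d_j}$ possible witness sets.

The ancestors of the witnesses at any level are mutually distant. Choosing two strands from each witness cable therefore gives a sparse set. A random pair from a damaged cable is dead with probability at least $1/5$. By the induction hypothesis,
$$\Pr(\text{a given rooted link of level }j\text{ is damaged})\le(C\varepsilon^2)^{d_j}. \tag{17}$$

For each $x\in A$, fix a sequence $e_0,e_1,\dots$ that roots its link. Call $x$ *clear* if no child of any $e_{j+1}$ is damaged. Summing (17) shows that $x$ is clear with probability at least $1-C\varepsilon^2$.

Let $\mathcal E(e)$ be the part of the sum (15) on cables whose links lie in $Q_e$. Each link has a bounded number of possible parents. Iterating (8) through undamaged children gives, for an undamaged sound link of level $j$,
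$$(\nabla_eu)^2\le CN^{-1}e^{-j^2/12}\,\mathcal E(e).$$
The function $u$ vanishes outside the box, so the medians make it vanish on all sufficiently large blocks. For clear $x$, Lemma 3 lets us telescope:
$$u(x^+)\le\sum_j\sum_{f\in\mathcal C(e_{j+1})}|\nabla_fu|\le\frac C{\sqrt N}\sum_je^{Cj-j^2/24}\,\mathcal E(e_{j+1})^{1/2}.$$
Sparsity and (15) bound the average of $\mathcal E(e_{j+1})$ over $x\in A$ by $2^{j+4}$. Using (14) and the Cauchy–Schwarz inequality,
$$\frac1{|A|}\sum_{x\in A}r_x\le\frac C{\sqrt N}+C\varepsilon^2 .$$
These constants do not depend on $N$, $\ell$ or the box. Choose $\varepsilon\le1/2$ small and then $N$ large, so that the right side is at most $\varepsilon$. Equation (13) and the arithmetic–geometric mean inequality now give (16).

Apply (16) to a single strand and let the box exhaust space. ∎

Lemmas 4 and 5 show that the density of segments on infinite strings is at least $a/(16\ell^3)$. Dividing by (1) gives $f_\infty(n)\ge c\ell^{-3}$ for all $-3<n\le0$. The field has a spectral density and the other random choices are independent, so the model is ergodic under translations of the cells. Infinite strings therefore exist almost surely, and the theorem is proved.

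## III. Discussion

With any nonzero rate of reconnection over a large enough fixed range, the interval $-3\le n_c<-2.2$ of Ref. [6] is replaced by $n_c=-3$. The density of infinite string and the total density both vanish in proportion to $n+3$, up to constant factors. The background at a typical string performs a random walk as a function of the logarithm of scale. Lemma 1 makes the tolerable background grow faster than this walk, and Lemma 2 keeps the tolerable region well connected.

A uniform bias acts differently in the same model. Fix $\delta$ and $\ell$, take $n=0$, and add a large constant to $\phi$. Cells containing string are then rare and finitely dependent, so they do not percolate. Infinite strings are lost at a nonzero string density, which never happens for the unbiased power-law spectra considered here.

We have not proved that infinite strings exist for $\delta=0$, the rule without added reconnections, even at $n=0$. Reconnection supplies the short-distance mixing from which our argument starts, and it can itself join closed loops. The required $\ell_0$ is very large, so the bound cannot be compared numerically with the simulations of Refs. [5,6]. What the theorem shows is that one fixed amount of local mixing withstands the long-wavelength modes for every $-3<n\le0$.
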